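\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Sid}{Sidorenko's conjecture}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Sidorenko's Conjecture for Bounded Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sidorenko's conjecture predicted that, at every edge density, the number of copies of a bipartite graph $H$ is asymptotically smallest in a random graph. The conjecture is now known to be false, but Conlon and Lee showed that it becomes true once $H$ is blown up by an amount which grows rapidly with the order of $H$.

We show that, for regular $H$ and at any fixed density, the amount need not depend on $H$ at all. If $H$ is a regular bipartite graph, of any order and any degree, then its $m$-fold blow-up satisfies Sidorenko's inequality in all graphs of density at least $q$ as soon as $m\geq C\log(2/q)$, where $C$ is an absolute constant. Regularity may be relaxed to the condition that the maximum degree is comparable to the average degree. It follows that a bounded blow-up also restores the forcing conjecture at each density, and that there is a single integer $m$ for which the $m$-fold blow-up of every regular bipartite graph is common.
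\end{abstract}

\section{Introduction}

How few copies of a given bipartite graph can there be in a large graph of prescribed density? To make the question precise, let $t_H(G)$ be the probability that a uniformly random map $V(H)\to V(G)$ sends every edge of $H$ to an edge of $G$. For more than thirty years, the expected answer was the one proposed by Erd\H{o}s and Simonovits~\cite{ES} and by Sidorenko~\cite{Sid}.

\begin{Sid}
If $H$ is bipartite, then $t_H(G)\geq t_{K_2}(G)^{e(H)}$ for all graphs $G$.
\end{Sid}

The inequality has been verified for weakly norming graphs~\cite{Hat,CL17}, for graphs with a vertex joined to the whole of the opposite side~\cite{CFS} and for many graphs assembled recursively from simpler ones~\cite{LS,KLL,CKLL,Sz}. Nevertheless, it fails in general. A recent preprint of OpenAI~\cite{OAI} gives a counterexample with $35$ vertices, which also disproves the forcing conjecture arising from the work of Skokan and Thoma~\cite{ST}. It is therefore natural to ask how much a bipartite graph has to be changed before the inequality holds.

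A first answer was given by Conlon and Lee~\cite{CL21}. If $H$ has bipartition $A\cup B$, let $H[k,l]$ be obtained by replacing each vertex of $A$ with $k$ copies, each vertex of $B$ with $l$ copies and each edge with a complete bipartite graph. Write $H[m]$ for $H[m,m]$. Conlon and Lee proved that $H[1,l]$ satisfies the conjecture when $l=|A|!$ and, if $H$ is $d$-regular with $n$ vertices on each side, whenever $l\geq\binom{n}{d}/n$. By Jensen's inequality, the same is then true of $H[l]$. Coregliano~\cite{Cor} extended the second bound to irregular graphs, proving the conjecture whenever, for each $j\geq2$, the number of vertices of degree $j$ in $B$ is either zero or at least $\binom{|A|}{j}$. These arguments average over all permutations of $A$, so the blow-ups they require grow quickly with $H$. Our main result is that, for regular graphs and at each density, the dependence on $H$ can be removed entirely.

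\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $H$ be a regular bipartite graph, let $0<q\leq1$ and let $m\geq C\log(2/q)$. Then every graph $G$ with $t_{K_2}(G)\geq q$ satisfies
\[t_{H[m]}(G)\geq t_{K_2}(G)^{e(H[m])}.\]
\end{theorem}

We stress that the inequality is exact, and that no assumption is made on the order, degree or structure of $H$. The price, compared with~\cite{CL21}, is that both sides are blown up and that $m$ depends logarithmically on the density. We do not know whether either feature is necessary.

We will prove a more general statement, phrased in terms of \emph{graphons}, that is, symmetric measurable functions $W:[0,1]^2\to[0,1]$. Here $t_H(W)=\EE\prod_{uv\in E(H)}W(x_u,x_v)$, with the $x_v$ independent and uniform, and graphs correspond to $\{0,1\}$-valued step functions. Call a graph \emph{$R$-balanced} if it has no isolated vertices and its maximum degree is at most $R$ times its average degree.

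\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $H$ be an $R$-balanced bipartite graph with bipartition $A\cup B$, where $|A|\leq|B|$. Let $0<q\leq1$, $k\geq CR^2$ and $l\geq CR^2\log(2/q)$. Then every graphon $W$ with $t_{K_2}(W)\geq q$ satisfies
\[t_{H[k,l]}(W)\geq t_{K_2}(W)^{e(H[k,l])},\]
with equality only if $W$ is constant almost everywhere.
\end{theorem}

Theorem~\ref{thm:main} is the case $R=1$. Note that only one side has to be blown up by an amount depending on $q$. In the language of~\cite{CL21}, the graph $H[k,1]$ satisfies an $L^p$-version of the conjecture with $p=O(R^2\log(2/q))$.

A graph $F$ is \emph{$q$-forcing} if the constant graphon is the only $W$ with $t_{K_2}(W)=q$ and $t_F(W)=q^{e(F)}$. Equivalently, the densities of $K_2$ and $F$ characterise quasirandom graphs of density $q$ in the sense of Chung, Graham and Wilson~\cite{CGW}. The equality case of Theorem~\ref{thm:general} gives the following.

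\begin{corollary}\label{cor:forcing}
If $H$ is an $R$-balanced bipartite graph and $m\geq CR^2\log(2/q)$, then $H[m]$ is $q$-forcing.
\end{corollary}

There is also a consequence in which no density appears. A graph $F$ is \emph{$r$-common} if $\sum_it_F(W_i)\geq r^{1-e(F)}$ for all graphons $W_1,\dots,W_r$ summing to $1$, so that a random $r$-colouring of a large clique asymptotically minimises the number of monochromatic copies of $F$. It is \emph{common} if it is $2$-common. A graph is $r$-common for every $r$ exactly when it satisfies Sidorenko's conjecture~\cite{KNNVW}.

\begin{corollary}\label{cor:common}
If $H$ is an $R$-balanced bipartite graph, $r\geq2$ and $m\geq CR^2\log(4r)$, then $H[m]$ is $r$-common. In particular, there is an integer $m$ such that $H[m]$ is common for every regular bipartite graph $H$.
\end{corollary}

To see this, write $f=e(H[m])\geq2$ and suppose that exactly $j$ of the $W_i$ have density at least $1/(2r)$. Their densities sum to at least $(r+j)/(2r)$. By Theorem~\ref{thm:general} and convexity, they contribute at least
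\[j\Big(\frac{r+j}{2rj}\Big)^{f}=r^{1-f}\cdot\frac jr\Big(\frac{r+j}{2j}\Big)^{f}\geq r^{1-f},\]
since $(r+j)^2\geq4rj$.

The proof of Theorem~\ref{thm:general} rests on a dichotomy. If $W$ contains noticeably more copies of a certain complete bipartite graph than it should, we conclude by a form of the dependent random choice argument of Conlon, Fox and Sudakov~\cite{CFS}. Otherwise, we call $W$ flat. The local theorems of Lov\'asz~\cite{Lov} and of Fox and Wei~\cite{FW} also concern graphons close to a constant, but the closeness they require depends on $e(H)$. Ours depends only on the degrees, and $t_H(W)$ may still differ from its random value by a factor exponential in $v(H)$. The flat case is the heart of the paper, and we outline it in the next section.

\section{A motivating calculation}\label{sec:twin}

By a \emph{kernel}, we mean a bounded symmetric measurable function $W:\Omega^2\to[0,\infty)$ on a probability space $\Omega$. It is \emph{normalised} if $\EE W=1$, in which case Sidorenko's inequality reads $t_H(W)\geq1$. We usually write $t_H$ for $t_H(W)$. For a tuple $x=(x_1,\dots,x_n)$ of any length, let
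\[\rho(x)=\EE_y\prod_{i=1}^nW(x_i,y)\]
be the measure of its common neighbourhood. Thus $t_{K_{a,b}}=\EE\rho(x_1,\dots,x_a)^b$ and $t_{H[1,l]}=\EE\prod_{b\in B}\rho(x_{N(b)})^l$. Applying Jensen's inequality to each side in turn gives
\begin{equation}\label{eq:mono}
t_{H[k,l]}^{1/(kl)}\leq t_{H[k',l']}^{1/(k'l')}\qquad(k\leq k',\ l\leq l').
\end{equation}
In particular, a normalised kernel satisfies
\begin{equation}\label{eq:biclique}
1\leq t_{K_{a,b}}\leq t_{K_{a',b'}}^{ab/(a'b')}\qquad(a\leq a',\ b\leq b').
\end{equation}

The most naive lower bound is $\log t_{H[1,l]}\geq l\sum_b\EE\log\rho(x_{N(b)})$. It has the virtue of treating each $b$ separately, but its terms are typically negative. Extra copies of $A$ allow us to reweight the copies of $b$ at little cost.

\begin{lemma}\label{lem:twin}
Let $k\geq2$ and $k^*=k/(k-1)$. For each $b\in B$, let $\gamma_b:\Omega^l\to(0,\infty)$ be bounded and measurable, and set
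\[Q_b(x_{N(b)})=\EE_{y\in\Omega^l}\Big[\gamma_b(y)\prod_{a\in N(b)}\prod_{j=1}^lW(x_a,y_j)\Big].\]
Then
\[t_{H[k,l]}^{1/k}\geq\EE_{x\in\Omega^A}\prod_{b\in B}\frac{Q_b(x_{N(b)})}{\|\gamma_b\|_{k^*}}.\]
\end{lemma}

\begin{proof}
For $y=(y_b)_{b\in B}$ with each $y_b\in\Omega^l$, let $\Psi(y)=\prod_{a\in A}\rho\big((y_b)_{b\in N(a)}\big)$. Then $t_{H[k,l]}=\EE\Psi^k$ and $\EE[\Psi\prod_b\gamma_b(y_b)]=\EE\prod_bQ_b$. Since $\|\prod_b\gamma_b(y_b)\|_{k^*}=\prod_b\|\gamma_b\|_{k^*}$, the result is H\"older's inequality.
\end{proof}

Informally, we will use this as follows. Suppose that $b$ has degree $n$, let $w=\rho(y_1,y_2)^n-1$ and take $\gamma_b=1+\beta w$. Then $\EE Q_b$ exceeds $\EE\gamma_b$ by at least $\beta\EE w^2$. Replacing $\EE\gamma_b$ with $\|\gamma_b\|_{k^*}$ costs only about $\beta^2\EE w^2/k$, while passing to logarithms should cost about the variance of $\rho(x_{N(b)})$, which is comparable to $\EE w^2$. So we expect to win when $1\ll\beta\ll k$, however large $n$ is.

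The obstacle is that $\rho$ can vanish. For instance, in the quasirandom graph on $\mathbb{F}_2^M$ where $x$ and $y$ are adjacent if $x\cdot y=1$, the vertices $x_1$, $x_2$ and $x_1+x_2$ have no common neighbour. We will avoid such tuples with the Lov\'asz local lemma. For this, their probability must be smaller than our gain by a power of the degree, and the next section shows that it is.

\section{Common neighbourhoods in flat kernels}\label{sec:tail}

For a positive integer $D$, we say that a normalised kernel $W$ is \emph{$D$-flat} if
\[\rho(x)\geq1-1/D\ \text{ for almost every }x\in\Omega\qquad\text{and}\qquad t_{K_{40,D}}\leq2.\]
In this section and the next, $W$ is $D$-flat and $L$ is a sufficiently large integer. The letter $C$ denotes absolute constants, which may change from line to line but do not depend on $L$ or on any other parameter. We write $\EE[f;E]$ for $\EE[f\one_E]$. Let
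\[U=W-1,\qquad u(x)=\rho(x)-1,\qquad s(x,y)=\rho(x,y)-1,\]
and
\[\Gamma(x,y)=\EE_v\,U(x,v)U(y,v)=s(x,y)-u(x)-u(y).\]
The irregularity of $W$, as seen by a vertex of degree $n$, is measured by
\[\eta_n=n^2\EE s^2+\EE[(1+s)^n;\,ns>1],\qquad\omega_n=\EE\big(\rho(y_1,\dots,y_{20})^n-1\big)^2,\qquad\zeta_n=\eta_n+\omega_n.\]
All three are non-decreasing in $n$. The main result of this section is a lower tail bound for $\rho$ which is linear in these quantities.

\begin{theorem}\label{thm:tail}
Suppose that $L\leq n\leq N\leq D/L$ and $N^{-1/4}\leq\xi\leq1/2$. Then
\[\PP\big(\rho(x_1,\dots,x_n)<\xi\big)\leq C\eta_n\xi^{16}+C\zeta_NN^{-4}.\]
\end{theorem}

We begin with some moment estimates. These use the non-negativity of the odd moments of $\Gamma$ to bound its negative part by its positive part, an idea that we take from the work of Kelley and Meka~\cite{KM} and of Kelley, Lovett and Meka~\cite{KLM}.

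\begin{lemma}\label{lem:moments}
Suppose that $L\leq n\leq D/L$. Write $z=ns$, $\eta=\eta_n$ and $\eta^+=\EE[z^2;0\leq z\leq1]+\EE[(1+s)^n;z>1]$. Then the following hold.
\begin{enumerate}
\item[(i)] $\eta\leq C/L^2$ and $\EE(\rho(y_1,\dots,y_j)^n-1)^2\leq2/L$ for $1\leq j\leq40$. In particular, $\zeta_n\leq1$.
\item[(ii)] $\EE(nu)^2\leq4\eta$, $\EE(n\Gamma)^2\leq25\eta$ and $0\leq\EE z\leq\eta$.
\item[(iii)] $\EE(\rho(x_1,\dots,x_n)-1)^2\leq2\eta$.
\item[(iv)] $\EE(nu)^{20}+\EE(n\Gamma)^{20}\leq C\eta$.
\item[(v)] $\EE[|z|^3;z\leq-4/L]\leq C(\eta/L+\eta^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $j$, we have $\EE\Gamma^j=\EE_{v_1,\dots,v_j}\big(\EE_x\prod_iU(x,v_i)\big)^2\geq0$. Hence,
\begin{equation}\label{eq:odd}
\EE\Gamma_-^j\leq\EE\Gamma_+^j\qquad\text{for odd }j.
\end{equation}
Since $u\geq-1/D$, we also have $\Gamma\leq s+2/D$.

(i) By~\eqref{eq:biclique}, $\EE(1+s)^D\leq2$ and $\EE(1+u)^D\leq2$. As $(1+a)^D\geq\binom D3a^3$ for $a\geq0$, it follows that $\|s_+\|_3$ and $\|u_+\|_3$ are at most $C/D$. Together with~\eqref{eq:odd}, this gives $\|\Gamma\|_3\leq C/D$ and $\|u\|_3\leq C/D$, so that $\|s\|_2\leq C/D$. Moreover,
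\[\EE[(1+s)^n;z>1]\leq(1+1/n)^{n-D}\,\EE(1+s)^D\leq2^{2-L}.\]
Thus $\eta\leq C/L^2$. The second quantity equals $t_{K_{j,2n}}-2t_{K_{j,n}}+1$, which is at most $2^{2/L}-1\leq2/L$ by~\eqref{eq:biclique}.

(ii) As an operator on $L^2(\Omega)$, $U$ has norm at most $\|\Gamma\|_2^{1/2}\leq1/2$. Since $\EE u=0$, we have $\EE_ys(x,y)=u(x)+(Uu)(x)$. Hence $\|u\|_2\leq2\|s\|_2$ and $\|\Gamma\|_2\leq5\|s\|_2$. Finally, $\EE s=\EE u^2$, so $0\leq\EE z\leq4\eta/n\leq\eta$.

(iii) For $z\leq1$, we have $(1+s)^n\leq e^z\leq1+z+z^2$. Therefore,
\begin{equation}\label{eq:K2n}
t_{K_{2,n}}-1\leq\EE z+\eta\leq2\eta,
\end{equation}
and the quantity to be bounded is $t_{K_{2,n}}-2t_{K_{1,n}}+1\leq t_{K_{2,n}}-1$.

(iv) The function $(1+u)^n-1-nu$ is non-negative, is at least $\binom n{20}u^{20}$ where $u\geq0$ and has mean $t_{K_{1,n}}-1\leq2\eta$, by~\eqref{eq:biclique} and~\eqref{eq:K2n}. Where $u<0$, we have $(nu)^{20}\leq(nu)^2$. Hence $\EE(nu)^{20}\leq C\eta$.

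Now let $3\leq j\leq21$. If $0\leq n\Gamma\leq4/L$, then $(n\Gamma)^j\leq(4/L)(n\Gamma)^2$. If $n\Gamma>4/L$, then $n\Gamma\leq2z$. Also, $z^j\leq j^j(1+s)^n$ when $z\geq0$, so $\EE z_+^j\leq C\eta^+$. It follows that
\begin{equation}\label{eq:Gplus}
\EE(n\Gamma)_+^j\leq C(\eta/L+\eta^+).
\end{equation}
Using $a^{20}\leq a^2+|a|^{21}$, together with~\eqref{eq:odd} and~\eqref{eq:Gplus} for $j=21$, we obtain $\EE(n\Gamma)^{20}\leq C\eta$.

(v) If $z\leq-4/L$, then $n\Gamma\leq z+2/L\leq z/2$. Now apply~\eqref{eq:odd} and~\eqref{eq:Gplus} with $j=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We expose the $x_i$ one at a time. Let $\FF_i$ be generated by $x_1,\dots,x_i$ and set
\[M_i(y)=\prod_{j\leq i}W(x_j,y),\qquad\rho_i=\EE_yM_i(y),\qquad\delta_i=\rho_{i+1}-\rho_i=\EE_y\big[M_i(y)U(x_{i+1},y)\big].\]
Thus $\rho_0=1$ and $\rho_n=\rho(x_1,\dots,x_n)$. Flatness gives
\begin{equation}\label{eq:drift}
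\EE[\delta_i\mid\FF_i]=\EE_y[M_i(y)u(y)]\geq-\rho_i/D.
\end{equation}
The proof has three steps.

\medskip\noindent\emph{Step 1: the increments are small.} For $y\in\Omega^{20}$, let $F(y)=\EE_x\prod_{j=1}^{20}U(x,y_j)$. Then $\EE F=\EE u^{20}$ and $\EE F^2=\EE\Gamma^{20}$. For $0\leq i<n$, we have $|\rho(y)^i-1|\leq|\rho(y)^N-1|$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(iv), applied with $N$ in place of $n$,
\begin{equation}\label{eq:step}
\EE\delta_i^{20}=\EE\big[\rho(y)^iF(y)\big]\leq\EE u^{20}+\big(\omega_N\,\EE\Gamma^{20}\big)^{1/2}\leq C\zeta_NN^{-10}.
\end{equation}

\medskip\noindent\emph{Step 2: $\rho_n$ is rarely below $1/2$.} Let $\lambda=1-1/D$ and $\tilde\delta_i=\delta_i-\EE[\delta_i\mid\FF_i]$. By~\eqref{eq:drift}, $\rho_{i+1}\geq\lambda\rho_i+\tilde\delta_i$. Hence $\rho_n\geq3/4+S$, where $S=\sum_{i<n}\lambda^{n-1-i}\tilde\delta_i$ is a sum of martingale differences. The conditional variance of $\tilde\delta_i$ is at most
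\[V_i=\EE[\delta_i^2\mid\FF_i]=\EE_{y,y'}\big[M_i(y)M_i(y')\Gamma(y,y')\big].\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(i) and (ii),
\[\EE V_i^{10}=\EE\Big[\rho(y_1,y_1',\dots,y_{10},y'_{10})^i\prod_{j=1}^{10}\Gamma(y_j,y_j')\Big]\leq C\|\Gamma\|_2^{10}\leq C\eta_n^5n^{-10}.\]
Rosenthal's inequality for martingales~\cite{Bur} bounds the $r$-th absolute moment of a sum of martingale differences, for $r\geq2$, by a constant depending on $r$ times the sum of two terms: the $(r/2)$-th moment of the sum of the conditional variances, and the sum of the $r$-th absolute moments of the differences. With $r=20$, it gives
\[\EE S^{20}\leq C\,\EE\Big(\sum_{i<n}V_i\Big)^{10}+C\sum_{i<n}\EE\delta_i^{20}\leq C\eta_n^5+C\zeta_NN^{-9}.\]
Since $\rho_n<1/2$ implies $|S|\geq1/4$, we conclude that
\begin{equation}\label{eq:half}
\PP(\rho_n<\xi)\leq\PP(\rho_n<1/2)\leq C\eta_n^2+C\zeta_NN^{-4}.
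\end{equation}

\medskip\noindent\emph{Step 3: the tail decays polynomially in $\xi$.} The process
\[Y_i=\EE_{y,y'}\big[M_i(y)M_i(y')\rho(y,y')^{D-i}\big]\qquad(0\leq i\leq n)\]
is a non-negative martingale with mean $t_{K_{2,D}}\leq2$. Let $\tau$ be the first $i$ for which $\rho_i<\xi$ or $Y_i>\xi^{-32}$, with $\tau=n$ if there is none. For $i<\tau$, put $h_i=\delta_i/\rho_i$. Jensen's inequality, applied to the probability density $M_i(y)M_i(y')/\rho_i^2$, gives
\[\EE[(1+h_i)^2\mid\FF_i]=\rho_i^{-2}\,\EE_{y,y'}\big[M_i(y)M_i(y')\rho(y,y')\big]\leq(Y_i/\rho_i^2)^{1/(D-i)}\leq\xi^{-68/D}.\]
Since $\EE[h_i\mid\FF_i]\geq-1/D$ and $\log2\leq\log(1/\xi)\leq D/L$, it follows that $\EE[h_i^2\mid\FF_i]\leq C\log(1/\xi)/D$. By Taylor's theorem, $(1+h)^{-33}\leq1-33h+Ch^2$ for $h\geq-1/2$, and the right-hand side is positive for $h<-1/2$. Hence, for $i<\tau$,
\[\EE\big[(1+h_i)^{-33}\one_{h_i\geq-1/2}\mid\FF_i\big]\leq1+C\log(1/\xi)/D\leq\xi^{-1/n},\]
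where we used that $D\geq Ln$ and $L$ is large. Define $Z_i=\rho_i^{-33}\xi^{i/n}$ if $h_j\geq-1/2$ for all $j<i$, and $Z_i=0$ otherwise. We have shown that $Z_{\min(i,\tau)}$ is a supermartingale, so $\EE Z_\tau\leq Z_0=1$.

If $\rho_n<\xi$, $\max_iY_i\leq\xi^{-32}$ and $\max_i|\delta_i|\leq\xi/2$, then $\rho_\tau<\xi$ and $h_j\geq-1/2$ for all $j<\tau$, so that $Z_\tau\geq\xi^{-32}$. By Markov's inequality, Doob's maximal inequality and~\eqref{eq:step},
\begin{equation}\label{eq:deep}
\PP(\rho_n<\xi)\leq\xi^{32}+2\xi^{32}+n(2/\xi)^{20}\,C\zeta_NN^{-10}\leq3\xi^{32}+C\zeta_NN^{-4}.
\end{equation}
The theorem follows from~\eqref{eq:half} and~\eqref{eq:deep}, because $\min(\eta_n^2,\xi^{32})\leq\eta_n\xi^{16}$.
\end{proof}

\section{Blow-ups in flat kernels}\label{sec:flat}

We now show that a blow-up of absolutely bounded size is enough when the kernel is flat. For $b,b'\in B$, write $b\sim b'$ if $N(b)\cap N(b')\neq\emptyset$, allowing $b=b'$.

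\begin{theorem}\label{thm:flat}
There are absolute constants $k_0$ and $L$ with the following property. Let $H$ be a bipartite graph with bipartition $A\cup B$ and let $d\geq L$ and $D$ be integers such that
\begin{enumerate}
\item[(a)] every vertex of $B$ has degree between $L$ and $D/L$,
\item[(b)] at least $|B|/d$ vertices of $B$ have degree at least $d$, and
\item[(c)] for every $b\in B$, there are at most $d^2$ vertices $b'$ with $b'\sim b$.
\end{enumerate}
Then $t_{H[k_0,22]}(W)\geq1$ for every $D$-flat kernel $W$.
\end{theorem}

The $22$ copies of each $b$ will be split into a group of two and a group of twenty. The first group supplies a gain which is a large multiple of $\eta_n$, and the second a gain proportional to $\omega_n$. In the next two lemmas, $L\leq n\leq D/L$, $\eta=\eta_n$ and $w_l(y)=\rho(y)^n-1$ for $y\in\Omega^l$.

\begin{lemma}\label{lem:log}
Let $l\in\{2,20\}$, let $g:\Omega^l\to[-1/2,\infty)$ be bounded and measurable and, for $x\in\Omega^n$, set $Q(x)=\EE_y[(1+g(y))\prod_{i,j}W(x_i,y_j)]$. Then there is a bounded function $X$ on $\Omega^n$ such that
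\[\log Q(x)\geq X(x)-CX(x)^2-C\log(1/\rho(x))\,\one_{\rho(x)<1/2}\]
whenever $\rho(x)>0$, and
\[\EE X\geq\EE g+\EE[gw_l],\qquad\EE X^2\leq C\big(\eta+(\EE g)^2+L^{-1/2}\,\EE g^2\big).\]
\end{lemma}

\begin{proof}
Write $Q=\rho^l+T$, where $T(x)=\EE_y[g(y)\prod_{i,j}W(x_i,y_j)]$, and let $X=l(\rho-1)+T$. Then $Q\geq1+X$ by Bernoulli's inequality, and $Q\geq\rho^l/2$ because $g\geq-1/2$. If $\rho\geq1/2$, then $\log Q\geq\log\max(2^{-21},1+X)\geq X-CX^2$. If $0<\rho<1/2$, then $\log Q\geq-21\log(1/\rho)$, while $X-CX^2\leq\log2\leq\log(1/\rho)$. This proves the pointwise bound.

Next, $\EE\rho(x)=t_{K_{1,n}}\geq1$ and $\EE T=\EE[g(y)\rho(y)^n]=\EE g+\EE[gw_l]$. Finally, by the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(i),
\[\EE T^2=\EE\big[g(y)g(y')\rho(y,y')^n\big]\leq(\EE g)^2+\EE g^2\,\|w_{2l}\|_2\leq(\EE g)^2+(2/L)^{1/2}\,\EE g^2.\]
Together with Lemma~\ref{lem:moments}(iii), this gives the bound on $\EE X^2$.
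\end{proof}

\begin{lemma}\label{lem:gain}
Let $0<\theta<1/2$ and suppose that $L$ is sufficiently large in terms of $\theta$. Then there is a bounded measurable $g:\Omega^2\to[-1/2,\infty)$ with
\[\EE[gw_2]\geq\frac{\eta}{C\theta},\qquad(\EE g)^2\leq\eta,\qquad\EE g^2\leq\theta^{-4}\eta.\]
\end{lemma}

\begin{proof}
Let $z=ns$, $\beta=\theta^{-2}$ and $g=\max(-1/2,\min(\beta z,\beta))$. Then $\EE g^2\leq\beta^2\eta$. Moreover, $|g-\beta z|\leq2\beta^2z^2$, so Lemma~\ref{lem:moments}(ii) gives $|\EE g|\leq3\beta^2\eta$. Since $\eta\leq C/L^2$, we have $(\EE g)^2\leq\eta$ for $L$ large.

The function $w_2=(1+z/n)^n-1$ has the same sign as $g$, so $gw_2\geq0$ everywhere. More precisely,
\[gw_2\geq\begin{cases}
\beta(1+s)^n/2&\text{if }z>1,\\
\beta z^2&\text{if }0\leq z\leq1,\\
z^2/(4\theta)&\text{if }-\theta\leq z<0,
\end{cases}\]
where the last case holds because $|w_2|\geq1-e^z\geq|z|/2$ and $|g|\geq|z|/(2\theta)$. Writing $G=\EE[gw_2]$, we obtain $\eta^+\leq2\theta^2G$ and $\EE[z^2;-\theta\leq z<0]\leq4\theta G$. Note also that $z^2\leq4(1+s)^n$ for $z>1$. Hence, by Lemma~\ref{lem:moments}(v),
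\[\eta\leq5\eta^++4\theta G+\theta^{-1}\,\EE[|z|^3;z<-\theta]\leq C\theta G+\frac{C\eta}{\theta L}.\]
For $L$ large, the last term is at most $\eta/2$, which completes the proof.
\end{proof}

We use the local lemma of Erd\H{o}s and Lov\'asz~\cite{EL} in the following form, which includes a bound on the conditional distribution; see Haeupler, Saha and Srinivasan~\cite[Theorems 1.1 and 2.1]{HSS}, applied with weights $2P_b$.

\begin{lemma}\label{lem:LLL}
Let $(x_a)_{a\in A}$ be independent. For each $b\in B$, let $E_b$ be an event of probability $P_b$ determined by $x_{N(b)}$, and suppose that $\varepsilon_b:=4\sum_{b'\sim b}P_{b'}\leq1$. Then the event $\mathcal G$ that no $E_b$ occurs has probability at least $\prod_b(1-2P_b)$. Moreover, every event $E$ determined by $x_{N(b)}$ satisfies
\[\PP(E\mid\mathcal G)\leq\PP(E)\prod_{b'\sim b}(1-2P_{b'})^{-1}\leq(1+\varepsilon_b)\PP(E).\]
\end{lemma}

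\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $c,\theta\in(0,1/2)$ be small constants, to be chosen below, and let $k=k_0$. For $b\in B$, put $n_b=\deg(b)$ and $N_b=\max(n_b,d)$. By (a) and (b), $N_b\leq D/L$. Working with $n=n_b$, let $g_{b,1}$ be the function given by Lemma~\ref{lem:gain} and let $g_{b,2}=cw_{20}\geq-1/2$. For $j=1,2$, let $Q_{b,j}$ and $X_{b,j}$ be the corresponding functions from Lemma~\ref{lem:log}. We apply Lemma~\ref{lem:twin} with $l=22$ and
\[\gamma_b(y)=\big(1+g_{b,1}(y_1,y_2)\big)\big(1+g_{b,2}(y_3,\dots,y_{22})\big),\]
so that $Q_b=Q_{b,1}Q_{b,2}$. For any bounded $g\geq-1/2$, interpolation between $L^1$ and $L^2$ gives
\[\log\|1+g\|_{k^*}\leq\Big(1-\frac2k\Big)\log\EE(1+g)+\frac1k\log\EE(1+g)^2\leq\EE g+\frac{\EE g^2}k.\]
Therefore,
\begin{equation}\label{eq:start}
\frac1k\log t_{H[k,22]}\geq\log\EE\prod_{b,j}Q_{b,j}-\sum_{b,j}\Big(\EE g_{b,j}+\frac{\EE g_{b,j}^2}k\Big).
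\end{equation}

Write $\rho_b=\rho(x_{N(b)})$. Let $E_b$ be the event that $\rho_b<d^{-1/4}$ and let $\Lambda_b=\log(1/\rho_b)\one_{d^{-1/4}\leq\rho_b<1/2}$. Theorem~\ref{thm:tail}, with $n=n_b$ and $N=N_b$, shows that
\begin{equation}\label{eq:Pb}
P_b=\PP(E_b)\leq C\zeta_{N_b}d^{-4}
\end{equation}
and
\begin{equation}\label{eq:Lb}
\EE\Lambda_b\leq\PP(\rho_b<1/2)+\int_{d^{-1/4}}^{1/2}\PP(\rho_b<\xi)\,\frac{\mathrm{d}\xi}\xi\leq C\eta_{n_b}+C\zeta_{N_b}d^{-3}.
\end{equation}
By (c),~\eqref{eq:Pb} and Lemma~\ref{lem:moments}(i), we have $\varepsilon_b\leq Cd^{-2}\leq1$, so Lemma~\ref{lem:LLL} applies. Conditionally on $\mathcal G$, the tuple $x_{N(b)}$ has a density $J_b\leq1+\varepsilon_b\leq2$ with respect to its original distribution. As $\EE J_b=1$, we have $\EE(J_b-1)^2\leq\varepsilon_b$. It follows that, for $X=X_{b,j}$,
\[\EE[X\mid\mathcal G]\geq\EE X-(\varepsilon_b\,\EE X^2)^{1/2}\geq\EE X-\EE X^2-\varepsilon_b.\]
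The conditional expectations of $X^2$ and $\Lambda_b$ are at most twice the unconditional ones. Hence, by Jensen's inequality and the pointwise bound in Lemma~\ref{lem:log},
\begin{align*}
\log\EE\prod_{b,j}Q_{b,j}&\geq\log\PP(\mathcal G)+\sum_{b,j}\EE[\log Q_{b,j}\mid\mathcal G]\\
&\geq\sum_{b,j}\big(\EE X_{b,j}-C\,\EE X_{b,j}^2\big)-C\sum_b\big(\EE\Lambda_b+\varepsilon_b+P_b\big).
\end{align*}
By (c), $\sum_b\varepsilon_b\leq4d^2\sum_bP_b$. We substitute this,~\eqref{eq:Pb},~\eqref{eq:Lb} and the moment bounds of Lemma~\ref{lem:log} into~\eqref{eq:start}. The terms $\EE g_{b,j}$ cancel. For $g=g_{b,1}$ we use Lemma~\ref{lem:gain}, and for $g=g_{b,2}$ we use $\EE[gw_{20}]=c\omega_{n_b}$ and $(\EE g)^2\leq\EE g^2=c^2\omega_{n_b}$. The result is
\[\frac1k\log t_{H[k,22]}\geq\sum_b\bigg[\Big(\frac1{C\theta}-C-\frac C{\theta^4}\Big(\frac1{\sqrt L}+\frac1k\Big)\Big)\eta_{n_b}+(c-Cc^2)\,\omega_{n_b}\bigg]-\frac C{d^2}\sum_b\zeta_{N_b}.\]
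Choose $c$ and $\theta$ small, and then $k$ and $L$ large, so that each term of the first sum is at least $c\zeta_{n_b}/2$. By (b) and the monotonicity of $\zeta_n$, we have $|B|\zeta_d\leq d\sum_b\zeta_{n_b}$, so $\sum_b\zeta_{N_b}\leq(1+d)\sum_b\zeta_{n_b}$. Thus
\[\frac1k\log t_{H[k,22]}\geq\Big(\frac c2-\frac Cd\Big)\sum_b\zeta_{n_b},\]
which is non-negative once $L$ is large, since $d\geq L$.
\end{proof}

\section{Reduction to the flat case}\label{sec:reduction}

It remains to deal with kernels that violate one of the two conditions in the definition of flatness. An excess of complete bipartite graphs is handled by the next lemma. It is a variant of the argument in~\cite{CFS} where, much as in the sifting method of~\cite{KM,KLM}, we pass to the common neighbourhood of a suitably biased tuple. This is the only place where the density matters.

\begin{lemma}\label{lem:drc}
Let $H$ be a bipartite graph with bipartition $A\cup B$ and no isolated vertices, and let $W\leq K$ be a normalised kernel. For positive integers $k$ and $l$, put $\mathcal T=\EE\rho(y_1,\dots,y_{40})^{ke(H)/|B|}$. Then
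\[\log t_{H[k,l]}\geq\frac{l|B|}{40}\log\mathcal T-40k|A|\log K.\]
\end{lemma}

Vertices of small degree are removed by a standard extremal choice.

\begin{lemma}\label{lem:mindeg}
Let $F$ be a graph with $\alpha=v(F)/e(F)\leq2$, and let $W$ be a graphon of density $p>0$. Then there is a probability measure $\mu$ on $[0,1]$, with respect to which $W$ has density $p'\geq p$, such that the normalised kernel $W'=W/p'$ on $([0,1],\mu)$ has $\rho(x)\geq1-\alpha/2$ almost everywhere and
\[t_F(W)\geq p^{e(F)}\,t_F(W').\]
\end{lemma}

Given these lemmas, the main theorem follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Delta$ be the maximum degree of $H$, let $k_0$ and $L$ be as in Theorem~\ref{thm:flat}, and set
\[k_1=4L\lceil R\rceil,\qquad k_2=2Lk_1\lceil R\rceil,\qquad d=L\Delta,\qquad D=Lk_1\Delta.\]
If the constant $C$ in the statement is large enough, then
\begin{equation}\label{eq:kl}
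k\geq\max(k_2,k_0k_1)\qquad\text{and}\qquad l-1\geq\max\big(k_2,\,22,\,2400k_2\log(1/q)\big).
\end{equation}
As $H$ is $R$-balanced, $e(H)/|B|\geq e(H)/v(H)\geq\Delta/(2R)$. For $F=H[k,l]$, we therefore have $v(F)/(2e(F))\leq R/(k_2\Delta)\leq1/D$. By Lemma~\ref{lem:mindeg}, it suffices for the inequality to show that $t_{H[k,l]}\geq1$ for every normalised kernel which is bounded by $1/q$ and has $\rho(x)\geq1-1/D$ almost everywhere.

Suppose first that $t_{K_{40,D}}>2$. Since $k_2e(H)/|B|\geq D$, Jensen's inequality gives $\mathcal T\geq2$ in Lemma~\ref{lem:drc}, applied with $k_2$ in place of $k$. As $|A|\leq|B|$,
\[\log t_{H[k_2,l]}\geq|B|\Big(\frac{l\log2}{40}-40k_2\log(1/q)\Big)\geq0,\]
and we are done by~\eqref{eq:mono}.

Otherwise, the kernel is $D$-flat, and we apply Theorem~\ref{thm:flat} to $H[k_1,1]$. Conditions (a) and (c) hold because $H$ has all degrees between $1$ and $\Delta$. For (b), the vertices of $B$ whose degree in $H$ is at least $e(H)/(2|B|)$ cover at least half of the edges, so there are at least $e(H)/(2\Delta)\geq|B|/d$ of them. Each has degree at least $k_1\Delta/(4R)\geq d$ in $H[k_1,1]$. Hence $t_{H[k_0k_1,22]}\geq1$, and~\eqref{eq:mono} again completes the proof of the inequality.

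Finally, suppose that equality holds for the graphon $W$, which we now rescale to be normalised. By~\eqref{eq:kl}, the argument above also applies with $l-1$ in place of $l$. Let $\Psi=\prod_{b\in B}\rho(x_{N(b)})$, with neighbourhoods taken in $H[k,1]$. Then $\EE\Psi^l=1\leq\EE\Psi^{l-1}$, so the equality case of Jensen's inequality gives $\Psi=1$ almost everywhere. Thus $t_{H[k,l']}=1$ for every $l'$. Letting $l'\to\infty$ in Lemma~\ref{lem:drc}, we obtain $\mathcal T\leq1$, whence $t_{K_{2,2}}=1$ by Jensen's inequality and~\eqref{eq:biclique}. In the notation of Section~\ref{sec:tail}, this says that $2\EE u^2+\EE s^2=0$. Hence $\Gamma=0$ and so $U=0$, that is, $W$ is constant.
\end{proof}

We now supply the two missing proofs.

\begin{proof}[Proof of Lemma~\ref{lem:drc}]
Let $\kappa=ke(H)/|B|\geq1$, so that $\mathcal T\geq1$. Choose $y\in\Omega^{40}$ with density $\rho(y)^\kappa/\mathcal T$. Given $y$, choose the $k|A|$ variables corresponding to the copies of $A$ independently, each with density $\prod_{j}W(\cdot,y_j)/\rho(y)$. Write $\EE^*$ for expectation in this experiment and put $\sigma=\EE^*\log\rho(y)$. Since $\EE^*\rho(y)^{-\kappa}\leq1/\mathcal T$, Jensen's inequality gives $\sigma\geq0$. The conditional density of each variable is at most $K^{40}/\rho(y)$, so
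\[t_{H[k,l]}\geq\big(\rho(y)/K^{40}\big)^{k|A|}\,\EE^*\Big[\prod_{b\in B}\rho(x_{N(b)})^l\,\Big|\,y\Big],\]
where neighbourhoods are taken in $H[k,1]$. Taking logarithms and applying Jensen's inequality,
\begin{equation}\label{eq:drc}
\log t_{H[k,l]}\geq k|A|(\sigma-40\log K)+l\sum_{b\in B}\EE^*\log\rho(x_{N(b)}).
\end{equation}
Let $n_b=|N(b)|$. The joint density of $y$ and $x_{N(b)}$ is $\mathcal T^{-1}\rho(y)^{\kappa-n_b}\prod_{i,j}W(x_i,y_j)$. The integral of the product $\prod_{i,j}W(x_i,y_j)$ over $y$ is $\rho(x_{N(b)})^{40}$. Hence $\rho(x_{N(b)})>0$ almost surely and
\[\EE^*\big[\rho(y)^{n_b-\kappa}\rho(x_{N(b)})^{-40}\big]\leq1/\mathcal T.\]
By Jensen's inequality once more, $40\,\EE^*\log\rho(x_{N(b)})\geq\log\mathcal T+(n_b-\kappa)\sigma$. Since $\sum_b(n_b-\kappa)=0$, substituting into~\eqref{eq:drc} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mindeg}]
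For measurable $\phi:[0,1]\to[0,1]$, let $\Phi(\phi)=\langle\phi,W\phi\rangle/(\EE\phi)^{2-\alpha}$, with $\Phi(0)=0$. These functions form a weakly compact subset of $L^2$. As $W$ is a compact operator and $\Phi(\phi)\leq(\EE\phi)^\alpha$, the functional $\Phi$ is weakly continuous on this set. Let $\phi$ be a maximiser and let $\mu$ have density $\phi/\EE\phi$. Then $(\EE\phi)^\alpha p'=\Phi(\phi)\geq\Phi(1)=p$. Hence $p'\geq p$ and
\[t_F(W)\geq(\EE\phi)^{v(F)}(p')^{e(F)}\,t_F(W')\geq p^{e(F)}\,t_F(W').\]
For any measurable $S$, the derivative of $\log\Phi(\phi(1-\varepsilon\one_S))$ at $\varepsilon=0$ is at most zero. This says that $2\int_S\rho\,\mathrm{d}\mu\geq(2-\alpha)\mu(S)$, where $\rho$ is the degree function of $W'$, as required.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:general} leaves two dependencies, and we have not been able to remove either. The first is on the density and the second is on the ratio $R$. Both enter through the reduction in Section~\ref{sec:reduction}, which can only exploit an excess of complete bipartite graphs that is large enough to pay for restricting all of $A$ to a common neighbourhood. Theorem~\ref{thm:flat}, by contrast, places no restriction on $\|W\|_\infty$.

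It is therefore tempting to ask whether there is an absolute constant $m$ such that $H[m]$ satisfies Sidorenko's conjecture for every bipartite graph $H$. By~\cite{OAI}, such an $m$ would be at least $2$. Theorem~\ref{thm:main} shows that, if the answer is negative for regular graphs, then the host graphs witnessing this must have density exponentially small in $m$. One may also ask whether it is enough to blow up one side, as in~\cite{CL21}. Our argument does not show this, since the gain in Lemma~\ref{lem:twin} comes from having copies on both sides.

\end{document}
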